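\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\HD}{HD}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tmu}{\tilde\mu}
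\title{Uniform error terms for the motives of discriminant complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n$. We prove that the normalized motive of the space of smooth sections of $\LL^d$ differs from $\zeta_X(n+1)^{-1}$ by a class of dimension at most $-n\lfloor (d-1)/2\rfloor$. This holds for every $X$, every $d\ge3$ and every field, and it replaces Banerjee's bound $-\sqrt n/3$. We show that the coefficient of $n$ is optimal for every $d$. For $X=\PP^n$ in characteristic zero we raise the coefficient to $\lceil 3d/2\rceil-3$. Once $n$ and $d$ exceed an absolute constant and $4\nmid d$, we find the exact dimension of the error term for complex projective space, with no condition relating $n$ to $d$.
\end{abstract}

\section{Introduction}
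Let $X$ be a smooth projective variety of pure dimension $n\ge1$ over a field $\FF$, and let $\LL$ be a very ample line bundle on $X$. Put $V=H^0(X,\LL^d)$. For $f\in V$ let $\Sing f$ be the set of points where $f$ and $df$ both vanish. The discriminant complement $U(X,\LL^d)$ consists of the $f$ with $\Sing f=\varnothing$. We study the error term
$$\Err(X,d)=[U(X,\LL^d)]\,\Lb^{-\dim V}-\zeta_X(n+1)^{-1}.$$
Vakil and Wood \cite{VW} proved that it tends to $0$ as $d\to\infty$, in analogy with Poonen's theorem \cite{Po}. Banerjee \cite{B} estimated it when one of $n$ and $d$ is large and the other is fixed.

Here we allow $X$, $n$ and $d$ to vary together. We obtain:
\begin{enumerate}
\item A bound of order $nd$ that holds for all $X$, $\LL$ and $d\ge3$, with no unspecified constant (Theorem \ref{main}).
\item Examples showing that its coefficient of $n$ cannot be improved for any $d$ (Theorem \ref{sharp}).
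\item A stronger bound for $\PP^n$, together with a leading term that does not require $d\gg n$ (Theorem \ref{mainPn}).
\end{enumerate}

\subsection{Grothendieck ring of varieties}
Let $\M$ be the Grothendieck ring of varieties over $\FF$. As in the errata to \cite{VW}, we identify the source and target of a radicial surjective morphism; in characteristic zero this changes nothing. Let $\Lb=[\A^1]$. We complete $\M[\Lb^{-1}]$ along the filtration whose piece $F^a$ is generated by the $[Y]\Lb^{-j}$ with $\dim Y-j\le a$. The \emph{dimension} of a class $x$ in the completion is the least $a$ with $x\in F^a$. Two classes agree \emph{up to dimension $a$} if their difference lies in $F^a$. We write $Z_Y(t)=\sum_k[\Sym^kY]t^k$ and $\zeta_X(j)=Z_X(\Lb^{-j})$.

Over $\CC$, the Hodge--Deligne polynomial $\HD$, with $\HD(\Lb)=xy$, extends to the completion. If $x^py^q$ occurs in $\HD(z)$, then $\dim z\ge p$. All our lower bounds come from this remark.

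\subsection{Statement of results}
Throughout the paper $d\ge3$, and
$$s=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad k_0=\Big\lceil\frac{3d}2\Big\rceil,\qquad \sigma=k_0-3=s+d-2 .$$

\begin{thm}\label{main}
For every field $\FF$, all $X$ and $\LL$ as above, and every $d\ge3$,
$$\dim\Err(X,d)\le-n\Big\lfloor\frac{d-1}2\Big\rfloor .$$
\end{thm}

\begin{thm}\label{sharp}
There is an absolute constant $A$ with the following property. Let $d\ge3$ and $n\ge Ad$. Let $X\subseteq\PP^{n+1}_\CC$ be a general hypersurface whose degree is sufficiently large in terms of $n$ and $d$, and let $\LL=\OO(1)$. Then
$$\dim\Err(X,d)=-n\Big\lfloor\frac{d-1}2\Big\rfloor-d-1 .$$
\end{thm}

The error in these examples comes from lines that are highly tangent to $X$. In projective space the contributions of lines and conics cancel, and plane cubics take over. Let $P$ be the variety of pairs $(C,Y)$, where $C\subseteq\PP^n$ is a smooth plane cubic and $Y\subseteq C$ is a set of $k_0$ points. When $d$ is even we also require $\OO_C(2Y)\cong\OO_C(d)$. The class $\mu(P)$ below is the signed count of Definition \ref{defmu}. Put $\Delta=-\sigma n+4$ for odd $d$ and $\Delta=-\sigma n+3$ for even $d$.

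\begin{thm}\label{mainPn}
There is an absolute constant $A$ such that the following hold in characteristic zero for all $n\ge A$.
\begin{enumerate}
\item For every $d\ge3$ we have $\dim\Err(\PP^n,d)\le-\sigma n+A$.
\item If $d\ge A$, then $\dim\Err(\PP^n,d)\le\Delta$, and $\Err(\PP^n,d)=\Lb^{1-(n+1)k_0}\mu(P)$ up to dimension $\Delta-1$.
\item If $d\ge A$, $4\nmid d$ and $\FF=\CC$, then $\dim\Err(\PP^n,d)=\Delta$.
\end{enumerate}
\end{thm}

Since $\sigma\ge2$ and $\zeta_{\PP^n}(n+1)^{-1}=\prod_{i=1}^{n+1}(1-\Lb^{-i})$, we obtain the exact rate of convergence as the dimension grows.

\begin{cor}
Over $\CC$, for all $n$ above an absolute constant and all $d\ge3$, the class $[U(\PP^n,\OO(d))]\Lb^{-\dim V}-\prod_{i\ge1}(1-\Lb^{-i})$ has dimension $-n-2$.
\end{cor}

\begin{rem}
Three points remain open. Theorems \ref{main} and \ref{sharp} differ by $d+1$, so the best additive term is not determined. Theorem \ref{mainPn} does not cover small $n$, and our constant $A$ is very large. Finally, we prove no lower bound for $\PP^n$ when $d<A$ or $4\mid d$.
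\end{rem}

\subsection{Earlier work}
The closest results are three theorems of \cite{B}. Let $m(d)$ be the largest number such that $\LL^d$ separates the $1$-jets at any $m(d)$ points.
\begin{enumerate}
\item Theorem 1.7 of \cite{B} gives $\dim\Err(X,d)\le-\sqrt n/3$ under the hypotheses of our Theorem \ref{main}.
\item Theorem 1.6 of \cite{B} gives the bound $-n\,m(d)+C$ for fixed $X$, ample $\LL$ and $d\gg0$, with $C$ unspecified. If $X$ contains a line, then $m(d)=s+1$, and Theorem \ref{main} gives this with $C=n$ for every $d\ge3$. For a fixed $X$ without lines and $d\gg0$, the bound of \cite{B} can be the stronger one.
\item Theorem 1.9 of \cite{B} expresses the leading error term for $\PP^n$, when $d\gg n$, through points on plane cubics and the cohomology of $\M_{1,1}$.
\end{enumerate}
The cancellation on lines and conics, and the role of cubics and modular forms, are ideas of \cite{B}. The cancellation on lines goes back to Vassiliev \cite{V}. Our proofs do not use the results of \cite{B}. For error terms over finite fields see \cite{BK}, and for homological stability in $d$ see \cite{T,Au,DH}.

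Our inclusion--exclusion is a modification of that of \cite{VW}. Sets of dependent double points are studied under the name Terracini loci; see \cite{BB}. Covering points by hyperplanes is a classical method for fat points; see \cite{NT}. Proposition \ref{kneser} adapts the linear Kneser theorem \cite{MZ,BL}, which was applied to reduced sets of points in \cite{LL,DS}. Proposition \ref{reider} is Reider's argument \cite{R}.

The main new difficulty is that an error of order $nd$ involves sets of about $nd$ singular points. When $n$ is large compared with $d$, such sets need not lie on curves of low degree. We control them through the dimension of the family in which they move, rather than through their cardinality.

\section{Inclusion--exclusion}
Embed $X$ in $\PP^m$ by $\LL$. Fix an algebraically closed field $K$ of infinite transcendence degree over $\FF$. Points, sections and curves are taken over $K$, and $\td$ denotes the transcendence degree of their coordinates over $\FF$. The dimension of a constructible set is the maximum of $\td$ over its points.

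\begin{defn}
Let $Z\subseteq X$ be finite. Its \emph{cost} is $c(Z)=(n+1)|Z|-\td Z$. Let $J_p$ be the $(n+1)$-dimensional space of $1$-jets of $\LL^d$ at $p$. A \emph{relation} on $Z$ is a linear functional $\phi=(\phi_p)$ on $\bigoplus_{p\in Z}J_p$ that kills the jets of all sections. Its \emph{support} is the set of $p$ with $\phi_p\ne0$. Let $h(Z)$ be the dimension of the space of relations on $Z$.
\end{defn}

Adding a point to $Z$ raises $c$ by at least $1$ and raises $h$ by at most $n+1$. If the new point is on the line through two points of $Z$, then $c$ rises by at least $n$. The sections singular along $Z$ have codimension $(n+1)|Z|-h(Z)$, so
\begin{equation}\label{basic}
\td(f,Z)-\dim V\le h(Z)-c(Z)\qquad\text{if }Z\subseteq\Sing f .
\end{equation}

\begin{defn}\label{defmu}
Let $\Conf_kX$ be the space of $k$-element subsets of $X$, and let $\Conf X=\coprod_k\Conf_kX$. Let $T$ be a constructible set with a morphism $t\mapsto Z_t$ to $\Conf_kX$. For a composition $\lambda=(\lambda_1,\dots,\lambda_j)$ of $k$, let $T_\lambda\to T$ be the finite cover that parametrizes ordered partitions of $Z_t$ into parts of these sizes. Put
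$$\mu(T)=\sum_\lambda(-1)^j[T_\lambda],\qquad\tmu(T)=\Lb^{-(n+1)k}\mu(T),$$
and extend additively when $k$ varies. We write $\mu_k(Y)=\mu(\Conf_kY)$. The \emph{virtual dimension} of $t$ is $\vd(t)=\td(t)-(n+1)|Z_t|$.
\end{defn}

Thus $\dim\mu(T)\le\dim T$ and $\dim\tmu(T)\le\sup_T\vd$. For a relation $\phi$ with support $Y$ we write $\vd(\phi)=\vd(\phi,Y)$. For $Z\supseteq Y$ we have
\begin{equation}\label{vdrel}
\vd(\phi,Z)\le\vd(\phi)-|Z\setminus Y|,\qquad\vd(\phi)\le h(Y)-c(Y).
\end{equation}
In characteristic zero we will often compute fibrewise. By spreading out, a class over a base vanishes if it vanishes over the residue field of every point of the base.

\begin{prop}\label{mu}
\begin{enumerate}
\item We have $\sum_k\mu_k(Y)t^k=Z_Y(t)^{-1}$. In particular $\tmu(\Conf X)=\zeta_X(n+1)^{-1}$, $\mu_k(\A^1)=0$ for $k\ge2$, $\mu_k(\PP^1)=0$ for $k\ge3$, and $\sum_k\mu_k(\PP^1)=0$.
\item For a family of nonempty finite sets $S_t$, we have $\mu\{(t,Z):Z\subseteq S_t\}=0$.
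\item In characteristic zero, if $Y_1,Y_2$ are disjoint and $T_i\subseteq\Conf Y_i$, then $\mu(T_1\times T_2)=\mu(T_1)\mu(T_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is proved in \cite[\S3]{VW}. For (2), append $S_t\setminus Z$ as a last part. This is a sign-reversing bijection from the ordered partitions of proper subsets $Z$ to the ordered partitions of $S_t$.

For (3), the fibre of $\mu$ at $Z$ is a virtual finite Galois set. It is determined by the signed number of fixed points of each subgroup. For a subgroup with $j$ orbits on $Z$ this number is $(-1)^j$, which is multiplicative under disjoint unions.
\end{proof}

\begin{prop}\label{sieve}
Let $\D\subseteq\Conf X$ be a nonempty constructible family of sets of bounded size, closed under taking subsets. Then $\Err(X,d)=T_1-T_2-T_3$, where
\begin{align*}
T_1&=\tmu\{(\phi,Z):Z\in\D,\ \phi\text{ a nonzero relation on }Z\},\\
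T_2&=\tmu\{Z:Z\notin\D\},\\
T_3&=\Lb^{-\dim V}\mu\{(f,Z):Z\in\D,\ Z\subseteq\Sing f,\ \Sing f\notin\D\}.
\end{align*}
\end{prop}
\begin{proof}
We compute $\Lb^{-\dim V}\mu\{(f,Z):Z\in\D,\ Z\subseteq\Sing f\}$ in two ways. Projecting to $f$ and using Proposition \ref{mu}(2) gives $[U(X,\LL^d)]\Lb^{-\dim V}+T_3$. Over each stratum of $\D$ on which $h$ is constant, both the sections singular along $Z$ and the relations on $Z$ form vector bundles. So projecting to $Z$ gives $\tmu(\D)+T_1$, and $\tmu(\D)=\zeta_X(n+1)^{-1}-T_2$.
\end{proof}

We call $Z'\notin\D$ \emph{critical} for $\D$ if $Z'\setminus\{p\}\in\D$ for some $p$. Every set outside $\D$ contains a critical set. For each pair $(f,Z)$ counted by $T_3$ there is a critical set $Z\subseteq Z'\subseteq\Sing f$, obtained by adding points of $\Sing f$ one at a time.

\section{Proof of Theorem \ref{main}}
A \emph{circuit} is a minimal linearly dependent set of points of $\PP^m$. It has at least three elements. The next proposition says that one hyperplane can remove $n$ units of cost from a dependent set.

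\begin{prop}\label{peel}
Let $Y\subseteq Z$ be a circuit, let $q,q'\in Y$ be distinct, and let $Y'=Y\setminus\{q,q'\}$. Then $c(Z\setminus Y')\le c(Z)-n$. In particular, a linearly dependent set has cost at least $n+2$.
\end{prop}
\begin{proof}
Let $j=|Y'|\ge1$, so that $Y$ spans a $\PP^j$. Add the points of $Y'$ to $Z\setminus Y'$ one by one. Each of the first $j-1$ raises $\td$ by at most $n$. The last lies in the $\PP^j$ spanned by the other points of $Y$, so it raises $\td$ by at most $j$. The cost therefore rises by at least $(n+1)j-(j-1)n-j=n$.
\end{proof}

\begin{prop}\label{corank}
Let $Z\subseteq X$ be finite and $p\in X\setminus Z$. Let $\kappa=h(Z\cup\{p\})-h(Z)$, the codimension in $J_p$ of the jets of the sections singular along $Z$.
\begin{enumerate}
\item If $c(Z\cup\{p\})\le sn+1$, then $\kappa=0$.
\item If $c(Z)\le sn+1$, then $\kappa\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
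(1) We show by induction on $s\ge1$ that $Z$ is covered by at most $s$ hyperplanes that miss $p$. If $p$ is not in the span of $Z$, one hyperplane suffices. Otherwise $Z\cup\{p\}$ contains a circuit $Y\ni p$, and $s\ge2$ by Proposition \ref{peel}. Choose $q\in Y\setminus\{p\}$. The span of $Y\setminus\{p,q\}$ misses $p$, so it lies in a hyperplane that misses $p$. Deleting the points on this hyperplane lowers the cost by at least $n$, and induction applies.

Let $g$ be the product of the equations of these hyperplanes. Since $d\ge2s+1$, the multiples of $g^2$ of degree $d$ have arbitrary $1$-jets at $p$. They are singular along $Z$.

(2) Suppose that $Z$ contains a circuit $Y$, so that $s\ge2$. Fix $q'\in Y$. As $Y\setminus\{q'\}$ is linearly independent, the spans of the sets $Y\setminus\{q,q'\}$ have no common point. One of them therefore lies in a hyperplane that misses $p$. By induction there is a product $g$ of at most $s-1$ linear forms such that $g(p)\ne0$ and $Z_0=Z\setminus\{g=0\}$ is linearly independent.

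If $p$ is not in the span of $Z_0$, then $\kappa=0$ as in (1). Otherwise choose coordinates in which $Z_0$ consists of coordinate points. At least two coordinates, say $x_0$ and $x_1$, are nonzero at $p$. The cubics $x_0x_1x_j$ with $j\ge2$ are singular at every coordinate point. The jets at $p$ of all the $x_0x_1x_j$, $j\ge0$, span $J_p$, so those with $j\ge2$ span a subspace of codimension at most $2$. Multiply them by $g^2$ and by a power of $x_0$ to reach degree $d$.
\end{proof}

We now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{sieve} to $\D=\{Z:h(Z)=0,\ |Z|\le sn\}$. Then $T_1=0$. Let $Z'=Z\cup\{p\}$ be critical, with $Z\in\D$. We claim that
$$c(Z)-h(Z)\ge sn\qquad\text{or}\qquad c(Z')-h(Z')\ge sn .$$
Suppose that the first inequality fails. Then $|Z|\le c(Z)<sn$, so $Z'\notin\D$ forces $h(Z')\ge1$. Proposition \ref{corank} now gives $c(Z')\ge sn+2$ and $h(Z')\le2$, which proves the claim.

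It follows that every set outside $\D$ has cost at least $sn$, so $\dim T_2\le-sn$. Every pair counted by $T_3$ can be enlarged inside $\Sing f$ to such a chain $Z\subseteq Z'$. Hence $\dim T_3\le-sn$ by \eqref{basic}.
\end{proof}

\section{Preparatory lemmas}
From now on the characteristic is zero, and the constants in $O(\cdot)$ are absolute.

\subsection{Cores of sets of small cost}
The \emph{core} of a finite set $Z\subseteq\PP^m$ is the union of the supports of the relations on $Z$ for $(\PP^m,\OO(d))$. It is the support of a general such relation. We will show that a set of cost $O(md)$ has a core of size $O(d)$.

\begin{prop}\label{grid}
Suppose that $4^tb\le m+1$. For $t4^{t-1}$ general linear spaces $\Lambda_j\cong\PP^{b-1}$ in $\PP^m$, with ideals $I_j$, the space $S_3$ of cubic forms surjects onto $\bigoplus_jS_3/(I_j^2)_3$.
\end{prop}
\begin{proof}
The condition is open, so one example suffices. Label some of the coordinates $x_{\theta,a}$, with $\theta\in\{1,2,3,4\}^t$ and $1\le a\le b$. The grid $\{1,2,3,4\}^t$ has $t4^{t-1}$ axis-parallel lines $L$, each with four points. Define $\Lambda_L$ by the equations $x_{\theta,a}=x_{\theta',a}$ for $\theta,\theta'\in L$, and by the vanishing of all the coordinates not indexed by $L$.

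A monomial $x_{\alpha,a}x_{\beta,a'}x_{\gamma,a''}$ lies in $I_{L'}^2$ when $L'$ contains at most one of the distinct points $\alpha,\beta,\gamma$. The monomials with distinct $\alpha,\beta,\gamma\in L$ therefore lie in $I_{L'}^2$ for all $L'\ne L$, and they span $S_3/(I_L)_3$.

It remains to span $(I_L/I_L^2)_3$. For each defining equation $l$ of $\Lambda_L$, use the cubics $x_{\alpha,a}x_{\beta,a'}l$, where $\alpha\ne\beta$ in $L$ are chosen as follows.
\begin{itemize}
\item If $l=x_{\theta,a''}-x_{\theta',a''}$, take the other two points of $L$.
\item If $l=x_{\theta,a''}$ with $\theta\notin L$, avoid the at most one point of $L$ that shares a grid line with $\theta$.
\item If $l$ is an unlabelled coordinate, take any two points.
\end{itemize}
These cubics also lie in $I_{L'}^2$ for all $L'\ne L$.
\end{proof}

We need the following case of \cite[Theorem A]{CCLMZ}. Let $\Sigma\subseteq(\PP^m)^k$ be closed and irreducible over an algebraically closed field. Let $n_i\ge0$ be integers with $\sum n_i=\dim\Sigma$ and $\sum_{i\in J}n_i\le\dim\mathrm{pr}_J\Sigma$ for all $J$. Then the multidegree of type $(n_i)$ is positive, so $\Sigma$ meets every product of linear spaces of codimensions $n_i$.

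\begin{prop}\label{core}
Let $Z\subseteq\PP^m$ have cost at most $8md$, computed in $\PP^m$. Then the core of $Z$ has $O(d)$ points.
\end{prop}
\begin{proof}
Put $t=700$, $M=4^t$ and $b=\lfloor(m+1)/M\rfloor$. If $m$ is bounded, the claim follows from $|Z|\le c(Z)$. So we may assume that $b\ge m/2M$ and $b\ge80M$.

Choose $Y\subseteq Z$ to maximize $c(Y)-b|Y|$. Comparison with the empty set gives $|Y|\le8md/b\le16Md$. We will show that $Y$ contains the core.

Write $Z\setminus Y=\{p_1,\dots,p_k\}$. Let $\Sigma\subseteq(\PP^m)^k$ be the subvariety with generic point $(p_i)$ over the algebraic closure of $\FF(Y)$. The choice of $Y$ gives $\dim\mathrm{pr}_J\Sigma\ge(m+1-b)|J|$ for all $J$. The function $J\mapsto\dim\mathrm{pr}_J\Sigma$ is the rank function of a polymatroid, so the constant vector $m+1-b$ is dominated by an integral base $(n_i)$. Hence $\Sigma$ meets $\prod_i\PP(E_i)$ for any vector subspaces $E_i$ of dimensions $e_i=m+1-n_i$. These dimensions satisfy
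$$e_i\le b,\qquad\sum e_i=c(Z)-c(Y)\le8md .$$
Take the $E_i$ general, and take $(q_i)\in\Sigma\cap\prod\PP(E_i)$.

Group the indices into blocks with $\sum e_i\le b$, in such a way that all blocks but at most one have $\sum e_i>b/2$. There are at most $32Md+1$ blocks. Distribute the blocks and the points of $Y$ among $\lfloor d/3\rfloor\ge d/5$ classes, each with at most $160M+2$ blocks and at most $80M$ points of $Y$.

Fix an index $i$ and a class. The points of $Y$ in this class lie in some $\PP^{b-1}$. Since $tM/4\ge160M+4$, Proposition \ref{grid} applies to this space, to the spans of the blocks in the class, and to the span of the block of $i$. (One of the spaces may be fixed in advance, by homogeneity.) The $q_j$ within one block are linearly independent, so cubics separate their $1$-jets. We get cubics with arbitrary $1$-jet at $q_i$ that are singular at all other points of the class.

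Multiply such cubics, one for each class, and then multiply by a form that does not vanish at $q_i$. This shows that the forms of degree $d$ singular along $Y$ surject onto $\bigoplus_iJ_{q_i}$. That is an open condition on $\Sigma$, so it also holds at $(p_i)$. Thus every relation on $Z$ is supported in $Y$.
\end{proof}

\subsection{The scheme of a relation}
A relation \emph{of degree $j$} means a relation for $(\PP^m,\OO(j))$. If no degree is named, it is $d$. Each nonzero component $\phi_p$ factors through a smallest subscheme, of length $1$ or $2$. The union of these is the \emph{scheme} $\Gamma=\Gamma_\phi$ of $\phi$, and $|\Gamma|$ denotes its length. We call $\phi$ \emph{reduced} if $\Gamma$ is reduced.

For a form $g$, the functional $g\phi:f\mapsto\phi(gf)$ is a relation of degree $j-\deg g$. It is zero exactly when $g$ vanishes on $\Gamma$. It is reduced when $g$ vanishes on the support.

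A nonzero relation is \emph{indecomposable} if it is not a sum of two nonzero relations with disjoint supports. Every relation is a sum of indecomposable ones with disjoint supports, which we call its \emph{summands}.

Let $H_\Gamma$ denote the Hilbert function. A set $Y$ is \emph{$j$-independent} if $H_Y(j)=|Y|$. Equivalently, it carries no nonzero reduced relation of degree $j$. Put
$$r(Y)=H_Y(1),\qquad\nu(Y)=H_Y(d-1)-H_Y(1).$$
For a general linear form $l$, the number $\nu(Y)$ is the dimension of the part of $K[x_0,\dots,x_m]/(I_Y,l)$ in degrees $2,\dots,d-1$. So $\nu$ is monotone in $Y$.

\begin{prop}\label{kneser}
Let $\phi$ be an indecomposable relation of degree $j\ge1$ whose scheme $\Gamma$ spans a $\PP^\rho$. Suppose that $\phi$ is reduced, or that its support is $(j-1)$-independent. Then $\rho\ge1$ and $|\Gamma|>H_\Gamma(j)\ge j\rho+1$.
\end{prop}
\begin{proof}
After dehomogenizing, the linear forms give a subspace $E\ni1$ of $R=H^0(\OO_\Gamma)$, with $\dim E^i=H_\Gamma(i)$. The functional $\phi$ kills $E^j$ and kills no nonzero ideal. Hence $|\Gamma|>H_\Gamma(j)$, and so $\rho\ge1$. Suppose that $\dim E^i<\dim E^{i-1}+\rho$ for some $1\le i\le j$.

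Fix a unit $a\in E$. Consider the pairs of subspaces $(G,Q)$ with
$$E^{i-1}\subseteq G,\quad1\in Q,\quad aGQ\subseteq E^i,\quad\dim G+\dim Q=\dim E^{i-1}+\rho+1 .$$
One such pair is $(E^{i-1},a^{-1}E)$. Choose one with $\dim Q$ minimal. For a unit $x\in G$, the pair $(G+xQ,\,Q\cap x^{-1}G)$ is another, so $xQ\subseteq G$. Units span $G$, so $GQ\subseteq G$.

Since $\dim G\le\dim E^i$, we have $\dim Q\ge2$. So the algebra generated by $Q$ contains an element $\eta$ that is either a nonzero nilpotent or an idempotent other than $0$ and $1$. We have $\eta aE^{i-1}\subseteq E^i$, and hence $\phi(\eta aE^{j-1})=0$.

If $\eta$ is nilpotent, then $\Gamma$ is not reduced and $\eta a\phi$ is a nonzero reduced relation of degree $j-1$. This is excluded by hypothesis. So $\eta$ is an idempotent. There are only finitely many idempotents, so one of them works for a dense set of $a\in E$. Then $\phi(\eta E^j)=0$, and $\phi=\eta\phi+(1-\eta)\phi$ is decomposable, a contradiction.
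\end{proof}

\begin{cor}\label{conseq}
\begin{enumerate}
\item A set that is not $j$-independent has $j+2$ collinear points or at least $2j+2$ points.
\item The support $Y$ of a relation is Cayley--Bacharach for $\OO(s)$: a form of degree $s$ that vanishes at all but one point of $Y$ vanishes on $Y$. Moreover $r(Y)\le8|Y|/d$.
\item Suppose that $Y$ is also $(d-1)$-independent. Let the summands have supports $Y_i$ and schemes spanning spaces $\PP^{\rho_i}$. Then $Y_i$ spans $\PP^{\rho_i}$, and
$$\nu(Y)\ge\sum_i\nu(Y_i),\qquad\nu(Y_i)\ge\rho_i(d-2)/2 .$$
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Proposition \ref{kneser} for reduced relations.

For (2), suppose that $g$ has degree $s$ and vanishes on $Y$ except at $p$. Then the multiples of $g^2$ show that $\phi_p=0$, a contradiction. It follows that $Y$ is the support of a reduced relation of degree $s$. Each summand of that relation has at least $s\rho+2\ge s(\rho+1)/2$ points, so $r(Y)\le2|Y|/s\le8|Y|/d$.

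For (3), let $l$ be a linear form vanishing on $Y_i$. It turns the summand into a reduced relation of degree $d-1$, which must be zero. So $l$ vanishes on the scheme of the summand. The inequalities follow from $\nu(Y)=|Y|-r(Y)$ and $2|Y_i|\ge d\rho_i+2$.
\end{proof}

\begin{prop}\label{reider}
Let $\Gamma\subseteq\PP^2$ be the scheme of a nonzero relation. If $|\Gamma|<3d$, then $\Gamma$ lies on a conic. If $|\Gamma|<4(d-1)$, then $\Gamma$ lies on a cubic.
\end{prop}
\begin{proof}
By Serre duality, $\phi$ defines an extension $0\to\OO\to\mathcal E\to I_\Gamma(d+3)\to0$. It is locally free, because $\Gamma$ is a local complete intersection and $\phi$ factors through no smaller subscheme.

In both cases $4|\Gamma|<(d+3)^2$. By Bogomolov's inequality, $\mathcal E$ has a saturated subsheaf $\OO(a)$ with $2a>d+3$. This subsheaf maps nontrivially to $I_\Gamma(d+3)$, so $\Gamma$ lies on a curve of degree $e=d+3-a$. Also $|\Gamma|-e(d+3-e)=c_2(\mathcal E(-a))\ge0$. The function $e(d+3-e)$ is increasing for $2e<d+3$, and both claims follow.
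\end{proof}

\subsection{A larger family for the sieve}
In this subsection $X$ is $\PP^n$ or a smooth hypersurface in $\PP^{n+1}$. The relations on $X$ are the relations on the ambient space whose scheme lies in $X$. The functions $c$ and $h$ refer to $X$, while cores are taken in the ambient space $\PP^m$.

Let $Y\subseteq X$ be finite, with $r=r(Y)\ge2$. Choosing $r$ points that span $Y$ gives $\td Y\le rn+(|Y|-r)(r-1)$. The products of a linear form vanishing on $Y$ with a form of degree $d-1$ give $(m+1-r)H_Y(d-1)$ independent jets on $\PP^m$. Since $m+1-r\le n$, we obtain
\begin{equation}\label{span}
c(Y)\ge n(|Y|-r)-r|Y|,\qquad h(Y)\le n\big(|Y|-H_Y(d-1)\big)+r|Y| .
\end{equation}

If $c(Z)\le4nd$, then the cost of $Z$ in $\PP^m$ is at most $c(Z)+|Z|\le8md$. By Proposition \ref{core} and Corollary \ref{conseq}(2), there is an absolute constant $B\ge8$ such that the core $Y$ of any such $Z$ satisfies
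\begin{equation}\label{B}
r(Y)\le B,\qquad r(Y)|Y|\le Bd .
\end{equation}

\begin{defn}
Let $\D_0$ be the family of $(d-1)$-independent sets $Z\subseteq X$ with $|Z|\le4nd$ and $h(Z)\le Bd$.
\end{defn}

\begin{prop}\label{key}
\begin{enumerate}
\item If $Z$ has core $Y$ and $h(Z)\le Bd+2n+2$, then
$$c(Z)-h(Z)\ge n\min(\nu(Y),2d)-O(d).$$
\item If $\phi$ is a relation with support $Y\in\D_0$, then $\vd(\phi)\le-n\min(\nu(Y),2d)+O(d)$.
\item If $Z$ is critical for $\D_0$, then $c(Z)-h(Z)\ge(d-2)n-O(d)$. If moreover $Z$ has no $d+1$ collinear points, then $c(Z)-h(Z)\ge2(d-2)n-O(d)$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (1) and (3) are clear when $c(Z)>4nd$, so suppose that $c(Z)\le4nd$. Then (1) follows from \eqref{span} and \eqref{B}, because $h(Z)=h(Y)$. Part (2) follows from (1) and \eqref{vdrel}.

In (3), the set $Z$ is not $(d-1)$-independent, since otherwise \eqref{span} and \eqref{B} would give $Z\in\D_0$. Let $\psi$ be an indecomposable reduced relation of degree $d-1$ on $Z$, with support $Y_0$ spanning a $\PP^\rho$. Then $f\mapsto\psi(\partial f/\partial x_0)$ is a relation with the same support, so $Y_0$ lies in the core. Proposition \ref{kneser} gives $\nu(Y_0)\ge(d-2)\rho$. It also shows that $\rho\ge2$ unless $Z$ has $d+1$ collinear points. Now apply (1).
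\end{proof}

\subsection{A test for nonvanishing}
\begin{prop}\label{hodge}
Let $\FF=\CC$. Let $T\to\Conf_kX$ have dimension $a$, and let $\tilde T\to T$ be the $S_k$-cover that orders the points. Let $W$ be a smooth projective $S_k$-variety, equivariantly birational to the union of the $a$-dimensional components of $\tilde T$. Then $\HD(\mu(T))$ is a polynomial, and its coefficient of $x^ay^{a-j}$ is $(-1)^{k+j}\dim H^0(W,\Omega^j)^{\mathrm{sgn}}$.
\end{prop}
\begin{proof}
Sum the permutation representations of $S_k$ indexed by compositions, with the signs of Definition \ref{defmu}. The result is $(-1)^k\mathrm{sgn}$. So $\HD(\mu(T))$ is $(-1)^k$ times the Hodge--Deligne polynomial of $H^*_c(\tilde T)^{\mathrm{sgn}}$. Pieces of smaller dimension do not contribute to $x^a$, so we may replace $\tilde T$ by $W$. Now use Serre duality and Hodge symmetry.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
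Let $X=\{F=0\}\subseteq\PP^{n+1}_\CC$ be general of large degree $D$. In particular $X$ contains no lines. Let $W_{a,b}$ be the variety of tuples $(\ell,p_1,\dots,p_{a+b})$, where $\ell$ is a line and $F|_\ell$ vanishes on the divisor
$$2p_1+\dots+2p_a+p_{a+1}+\dots+p_{a+b}.$$
Let $W^\circ_{a,b}$ be the quotient by $S_a\times S_b$ of the open part where the $p_i$ are distinct.

\begin{prop}\label{forms}
Let $a+b\ge2$ and $a\le n$. For $D\gg0$, the variety $W_{a,b}$ is smooth and projective of pure dimension $2n-a$, and the $p_i$ are generically distinct. It has a nonzero holomorphic form of top degree on which $S_a\times S_b$ acts by the sign. For $(a,b)=(0,3)$, the space of such forms has dimension at least $\gamma D^{2n+3}$, with $\gamma>0$ independent of $D$.
\end{prop}
\begin{proof}
Let $Q$ be the $(a+b)$-fold fibre power of the universal line, of dimension $2n+a+b$. The sections of $\OO(D)$ on the above divisor form a bundle $\mathcal E$ of rank $2a+b$ on $Q$. This bundle is generated by the forms of degree $D$, and $W_{a,b}$ is the zero locus of $F$. So $W_{a,b}$ is smooth of the expected dimension, and it meets any given proper closed subset of $Q$ in smaller dimension.

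It is nonempty because some $F$ has a transverse zero on $Q$. Indeed, take $F|_\ell$ with roots of exactly the prescribed multiplicities, and with linearly independent normal derivatives at $p_1,\dots,p_a$. Moving $\ell$ and the $p_i$ then gives a surjective differential.

The canonical bundle of $W_{a,b}$ is the restriction of $K_Q\otimes\det\mathcal E=\theta\otimes\eta^D$. Here $\theta$ does not depend on $D$, and $\eta$ is the pullback of $\OO(2,\dots,2,1,\dots,1)$ from $(\PP^{n+1})^{a+b}$. The bundle $\eta$ is big, as $a+b\ge2$. So for some $D_1$ the sections of $\theta\otimes\eta^{D_1}$ separate a general orbit of $S_a\times S_b$, and every character occurs among them. Multiplying by invariant sections of $\eta^{D-D_1}$ gives at least $\gamma D^{2n+a+b}$ independent sections on which the group acts by the sign. Any given nonzero one restricts nontrivially to the general $W_{a,b}$.

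For $(a,b)=(0,3)$, the bundle $\theta\otimes\eta^D$ has degree $D-4$ in each $p_i$ along $\ell$. A section that vanishes on $W_{0,3}$ vanishes at all triples of distinct points of $X\cap\ell$. It therefore vanishes on all of $\ell^3$. So restriction to $W_{0,3}$ is injective.
\end{proof}

We now prove Theorem \ref{sharp}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{sieve} to $\D_0$. Put $k=s+2$ and $\delta=-sn-d-1$. Since $n\ge Ad$, we may discard all terms of dimension at most $-(s+1)n+O(d)$.

\emph{The term $T_1$.} By Proposition \ref{key}(2), only relations with $\nu(Y)\le s$ matter. By Corollary \ref{conseq}(2) and (3), there are two possibilities. Either $\Gamma$ lies on a line and $|Y|=k$, or $d=3$, $|\Gamma|=8$ and $Y$ consists of four points in general position in a plane.

In the second case, no nonzero plane cubic is singular along $Y$, so $Y$ carries a $2$-dimensional space of relations. Such relations on $\PP^{n+1}$ thus depend on $3(n-1)+8+2$ parameters. The inclusion $\Gamma\subseteq X$ imposes $8$ conditions on $F$. For general $X$ we get $\vd(\phi)\le3n-1-4(n+1)<\delta$, and we discard these relations.

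A subscheme $\Gamma$ of a line carries a space of relations of dimension $|\Gamma|-d-1$, when this number is positive. Also $2k=d+2$ for even $d$, and $2k=d+3$ for odd $d$. By \eqref{vdrel}, up to dimension $\delta-1$ we have
\begin{equation}\label{T1}
T_1=\Lb^{-(n+1)k}\cdot\begin{cases}\Lb\,\mu(W^\circ_{k,0})&d\text{ even},\\ \Lb\,\mu(W^\circ_{k-1,1})+\Lb^2\mu(W^\circ_{k,0})&d\text{ odd}.\end{cases}
\end{equation}
Each term has dimension at most $\delta$. By Propositions \ref{hodge} and \ref{forms}, the monomial $x^\delta y^{1-(n+1)k}$ occurs in $\HD(T_1)$. (The term with $\Lb^2$ has only larger powers of $y$.)

\emph{The case $d\ge4$.} Here $d-2\ge s+1$. So $T_2$ and $T_3$ can be discarded, by Proposition \ref{key}(3) and \eqref{basic}. The theorem follows in this case.

\emph{The case $d=3$.} Now $\delta=-n-4$. Four collinear points cost at least $2n$, so $T_2$ can still be discarded. Consider a pair $(f,Z)$ counted by $T_3$, with $Z$ enlarged to a maximal member of $\D_0$ in $\Sing f$.

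If $\Sing f$ is infinite, it has a point on no line joining two points of $Z$, because $X$ contains no lines. Adding this point gives a critical set with no four collinear points, and the pair can be discarded. The same holds if $\Sing f$ has no four collinear points. So assume that $\Sing f$ is finite and has four points $p_i$ on a line $\ell$. Then $\td(f,Z)=\td f$. View $f$ as a cubic form on $\PP^{n+1}$; it vanishes on $\ell$.

Suppose that this form is not singular along $\ell$. Then its differential vanishes at $b\le2$ of the $p_i$. At the other $p_i$, the differential $dF$ is proportional to $df$. These are $4+bn$ conditions on $f$ and $4+(4-b)n$ conditions on $F$, against $2n+4$ parameters for $(\ell,p_i)$. For general $X$ such $f$ have codimension at least $2n+4$, and we discard them.

The cubics singular along a given line have codimension $3n+4$, and lines depend on $2n$ parameters. A general such cubic determines its line. By Bertini's theorem it has $\Sing f=X\cap\ell$. The subsets of $X\cap\ell$ that lie in $\D_0$ are those with at most three points. Hence, up to dimension $\delta-1$,
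$$T_3=\Lb^{-3n-4}\sum_{j=0}^3\mu(W^\circ_{0,j}).$$
This has dimension at most $\delta$. Its coefficient of $x^\delta y^{-3n-4}$ is $\sum_j(-1)^jg_j$, where $g_j$ is the dimension of the space of top forms on $W_{0,j}$ transforming by the sign.

We have $g_0=g_1=0$, since these varieties are uniruled. Also $g_2\le D^{2n+2}$, since $W_{0,2}$ is birational to $X^2$. Finally $g_3\ge\gamma D^{2n+3}$ by Proposition \ref{forms}. So the coefficient is nonzero for $D\gg0$. The same monomial does not occur in \eqref{T1}, where all powers of $y$ are at least $-3n-2$.
\end{proof}

\section{Proof of Theorem \ref{mainPn}}
In this section $X=\PP^n$ with $n\ge3$. Call a finite set \emph{light} if it has no $d$ collinear points. We apply Proposition \ref{sieve} to the family $\D$ of light members of $\D_0$.

Put $\beta=\lceil7(d-2)/4\rceil$, so that $\sigma\le\beta\le2(d-2)$. We call a class \emph{negligible} if its dimension is at most $-\beta n+O(d)$, and we use the same word for the points that parametrize such a class. When $n$ and $d$ exceed an absolute constant, this bound is less than $-\sigma n$. By Proposition \ref{key}(3),
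\begin{equation}\label{light}
c(Z)-h(Z)\ge2(d-2)n-O(d)\quad\text{if $Z$ is light and critical for }\D_0 .
\end{equation}

\begin{prop}\label{T23}
The terms $T_2$ and $T_3$ are negligible.
\end{prop}
\begin{proof}
In $T_2$, the light sets are negligible by \eqref{light}. A set with $d$ points on each of two lines costs at least $2(d-2)n$. So, up to negligible terms, $T_2=\tmu\{(\ell,Z):|Z\cap\ell|\ge d\}$. This vanishes by Proposition \ref{mu}(1) and (3).

For $T_3$, note that a line containing $d$ points of $\Sing f$ lies in $\Sing f$. Call $f$ \emph{tame} if $\Sing f=\ell\sqcup S$, with $\ell$ a line and $S$ finite, and if all light subsets of $\Sing f$ lie in $\D$. The light subsets are then those with fewer than $d$ points on $\ell$. So the fibre of $T_3$ over a tame $f$ is a multiple of $\sum_{k<d}\mu_k(\PP^1)=0$.

Let $(f,Z)$ be a pair with $f$ not tame, and enlarge $Z$ to a maximal member of $\D$ in $\Sing f$. If $Z\cup\{p\}$ is light for some $p\in\Sing f\setminus Z$, then the pair is negligible by \eqref{light} and \eqref{basic}. Otherwise $\Sing f$ is the union of $Z$ and of one or more lines, each containing $d-1$ points of $Z$.

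If there is only one such line, then $\Sing f$ contains a light critical set, as $f$ is not tame. So $\td f\le\dim V-2(d-2)n+O(d)$. Since $\td(f,Z)\le\td f+d-1$, the pair is negligible.

If there are two such lines, add one new point of each to $Z$. The enlarged set has $h\le Bd+2n+2$. Its core contains $d$ points on each line, and these points have $\nu=2d-4$. Proposition \ref{key}(1) and \eqref{basic} finish the proof.
\end{proof}

\begin{defn}
A nonzero relation is \emph{low} if its support is $(d-1)$-independent and its scheme $\Gamma$ lies on a reduced curve of degree at most $2$. Its \emph{carrier} is such a curve of least degree.
\end{defn}

The carrier is unique. This is clear when $\Gamma$ lies on a line, so suppose that it does not. Then $H_\Gamma(d)\ge2d+1$. Indeed, either Proposition \ref{kneser} applies to a summand with $\rho\ge2$, or $\Gamma$ has length at least $d+2$ on each of two lines. Now suppose that $\Gamma$ lay on distinct reduced curves $C,C'$ of degree $2$. Choose a quadric containing $C'$ but not $C$. Its multiples give $H_\Gamma(d)\le(2d+2)-(d-1)<2d+1$, a contradiction.

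Let $\N$ be the set of pairs $(\phi,Z)$, where $Z$ is any finite set and $\phi$ is a low relation on $Z$ whose carrier $C$ satisfies
\begin{equation}\label{cap}
|Z\cap C|<2d,\qquad|Z\cap\ell|<d\ \text{ for each line }\ell\subseteq C .
\end{equation}
By Corollary \ref{conseq}(1), condition \eqref{cap} already implies that $Z\cap C$ is $(d-1)$-independent.

\begin{prop}\label{cancel}
We have $\tmu(\N)=0$.
\end{prop}
\begin{proof}
Consider the triples $(C,\phi,Z)$, where $C$ is a reduced curve of degree at most $2$, the set $Z$ satisfies \eqref{cap}, and $\phi\ne0$ is a relation on $Z$ with $\Gamma_\phi\subseteq C$. To obtain $\N$ we remove the triples in which $C$ has degree $2$ and $\Gamma_\phi$ lies on a component $\ell$ of degree $1$. We show that both sets of triples have $\tmu=0$.

Stratify $C$ by its node, if it has one, and by the components of its smooth locus. The \emph{type} of $Z$ records the number of points on each stratum. The relations with $\Gamma_\phi\subseteq C$ are dual to the cokernel of
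$$H^0(\OO_C(d))\to H^0(\OO_C(d)/I_{Z\cap C}^2).$$
The dimension of this cokernel depends only on the type. This is clear when $C$ is smooth. For two meeting lines, let $k_1,k_2$ points lie off the node and $\varepsilon\in\{0,1\}$ at the node. Put $a_i=\max(d+1-2k_i-2\varepsilon,0)$. The kernel has dimension $a_1+a_2$ if $\varepsilon=1$, and $\max(a_1+a_2-1,0)$ if $\varepsilon=0$.

By Proposition \ref{mu}(3), the fibre over $C$ is therefore a combination, with coefficients in $\ZZ[\Lb^{\pm1}]$, of products $\mu(\Conf_\tau C)\,\mu_j(\PP^n\setminus C)$. Here $\tau$ runs over the types that admit a nonzero relation. The same holds for the removed triples, fibred over $(C,\ell)$.

\emph{Lines.} A linearly independent set carries no nonzero relation. So if $C$ consists of lines, then $\tau$ has at least three points on a stratum $\PP^1$, or at least two on a stratum $\A^1$. If the lines are defined over the residue field of $C$, then $\mu(\Conf_\tau C)=0$ by Proposition \ref{mu}.

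Suppose instead that they are conjugate over a quadratic extension $\kappa'$. A type with $k_1\ne k_2$ defines a variety over $\kappa'$, and the same argument applies. For $k_1=k_2$, subtract the other types from $\mu_{2k_1}(C^\circ)$, where $C^\circ$ is the smooth locus. This last class vanishes as well. Indeed, $G(t)=Z_{\Spec\kappa'}(t)^{-1}$ is a quadratic polynomial. By \cite[Lemma 4.4]{G}, the series $Z_{C^\circ}(t)^{-1}$ equals $G(t)G(\Lb t)$ for skew lines and $G(\Lb t)$ for meeting lines.

\emph{Smooth conics.} Here the fibres need not vanish, since a conic may have no rational point. We have $[C]^2=(1+\Lb)[C]$. The Severi--Brauer variety $\Sym^jC$ has class $[\PP^j]$ for even $j$, and $[C](1+\Lb^2+\dots+\Lb^{j-1})$ for odd $j$; see \cite{Li}. Hence
$$\mu_k(C)\,\mu_j(\PP^n\setminus C)=u+v[C],$$
with $u,v\in\ZZ[\Lb]$ independent of $C$. Taking $C=\PP^1$ shows that $u=-(1+\Lb)v$ for $k\ge3$.

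It therefore suffices to show that the universal smooth conic has class $1+\Lb$ times that of its base. We may fix the plane. The base has class $[\PP^5]-[\Sym^2\PP^2]=\Lb^5-\Lb^2$. The total space fibres over the flag variety, with fibre $\{yz=ax^2+bxy+cy^2:a\ne0\}$. So its class is $(1+\Lb)(1+\Lb+\Lb^2)\Lb^2(\Lb-1)=(1+\Lb)(\Lb^5-\Lb^2)$, as required.
\end{proof}

Next we record two dimension counts. Let $\phi$ be an indecomposable relation whose support $Y$ is $(d-1)$-independent, and put $k=|Y|$ and $\nu=\nu(Y)$. Suppose that $\Gamma$ lies on a line, or that it spans a plane and lies on a conic. In the second case the conic is reduced, by Corollary \ref{conseq}(3). The curve depends on at most $2n-2$, respectively $3n-1$, parameters, and $\Gamma$ depends on at most $k$ more. By Proposition \ref{kneser}, the relations on $\Gamma$ form a space of dimension at most $2k-d-1$, respectively $2k-2d-1$. Hence
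\begin{equation}\label{lineconic}
\vd(\phi)\le\begin{cases}-\nu(n-2)-d+1&\text{on a line},\\-\nu(n-2)-2d+4&\text{on a conic}.\end{cases}
\end{equation}

\begin{prop}\label{nonlow}
Up to negligible terms and terms of dimension at most $-\sigma n$,
$$\Err(\PP^n,d)=\tmu\{(\phi,Z):Z\in\D,\ \phi\text{ a nonzero relation on $Z$ that is not low}\}.$$
\end{prop}
\begin{proof}
The pairs $(\phi,Z)$ with $\phi$ low and $Z\in\D$ belong to $\N$. By Propositions \ref{T23} and \ref{cancel}, it is enough to bound $\vd(\phi,Z)$ for $(\phi,Z)\in\N$ with $Z\notin\D$. The support $Y$ of $\phi$ has $r(Y)\le4$ and $|Y|<2d$. So $h(Y)\le8d$ by \eqref{span}, and $Y\in\D_0$.

If $Z$ is light, then $\vd(\phi,Z)\le8d-c(Z)$, which is negligible by \eqref{light}. Otherwise $Z$ has $d$ points on a line not contained in the carrier $C$. At most two of these points lie on $C$, so
$$\vd(\phi,Z)\le\vd(\phi)-(d-2)n .$$
If $C$ has degree $2$, then $\nu(Y)\ge d-2$ by Corollary \ref{conseq}(3), and the pair is negligible by Proposition \ref{key}(2). If $C$ is a line, then $\nu(Y)\ge s$, and \eqref{lineconic} gives $\vd(\phi)\le-sn$. Thus $\vd(\phi,Z)\le-\sigma n$.
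\end{proof}

\begin{prop}\label{cubic}
Let $n$ and $d$ exceed a suitable absolute constant. Let $\phi$ be a nonzero relation with support $Y\in\D$ that is not low. Then $\vd(\phi)\le\Delta$. If equality holds, then $|Y|=k_0$ and $\Gamma_\phi$ lies on a smooth plane cubic.
\end{prop}
\begin{proof}
Note that $\Delta=-\sigma(n-2)-3d+9$. Put $k=|Y|$ and $\Gamma=\Gamma_\phi$. We may assume that $\phi$ is not negligible. Then $\nu(Y)<\beta$ and $c(Y)\le4nd$, so $k\le7d/4+O(1)$ by \eqref{B}. The summands satisfy $\sum\rho_i\le3$, by Corollary \ref{conseq}(3).

By Corollary \ref{conseq}(1), the light set $Y$ is $(d-2)$-independent. So every quadric through $Y$ kills $\phi$, and hence contains $\Gamma$. Reduced curves of degree at most $2$ are cut out by quadrics, and $\phi$ is not low. Thus
\begin{equation}\label{noconic}
Y\text{ lies on no curve of degree at most }2 .
\end{equation}

\emph{Case 1: the scheme of every summand lies on a line or a conic.} By \eqref{noconic} we have $\sum\rho_i=3$, so $\sum\nu(Y_i)\ge\sigma$. The virtual dimension is subadditive over summands. So \eqref{lineconic} gives $\vd(\phi)\le\Delta-4$.

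\emph{Case 2: $\phi$ is indecomposable with $\rho=3$.} A set that is Cayley--Bacharach for $\OO(s)$ and has at most $4s-5$ points lies on a reduced curve of degree at most $3$ \cite[Theorem A]{Pi}. So $Y$ lies on a reduced cubic curve $C$ in its span $\PP^3$.

We claim that $\Gamma\subseteq C$. The ideal of $C$ is generated in degrees at most an absolute constant $t$, so it suffices to show that $Y$ is $(d-t)$-independent. If it is not, then $Y$ has $d-t+2$ points on a line $\ell$. Let $l$ be a general linear form vanishing on $\ell$. Then $l^2\phi$ is a relation of degree $d-2$ with support $Y\setminus\ell$, which has fewer than $d-2$ points. By Proposition \ref{kneser} this support is collinear, contrary to \eqref{noconic}. This proves the claim.

The curve $C$ depends on at most $4(n-3)+12=4n$ parameters. Given $C$, the scheme $\Gamma$ depends on at most $k+1$ parameters, because $C$ has at most one point of embedding dimension $3$. The relations on $\Gamma$ form a space of dimension at most $2k-3d-1$. Since $k-4\ge\sigma$, we get
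$$\vd(\phi)\le-(k-4)(n-2)-3d+8\le\Delta-1 .$$

\emph{Case 3: the scheme of some summand spans a plane and lies on no conic.} By Proposition \ref{reider} this scheme has length at least $3d$, so its support has $\nu\ge\sigma$. A second summand would give $\nu(Y)\ge2(d-2)$. Hence $\phi$ is indecomposable and $k\ge k_0$. By Proposition \ref{reider} and \eqref{noconic}, the scheme $\Gamma$ lies on a reduced plane cubic $C$.

We claim that, given $C$, the relation $\phi$ depends on at most $3k-3d$ parameters. The scheme $\Gamma$ depends on at most $k$ parameters, so the claim holds if $H_\Gamma(d)=3d$. Otherwise some form $g$ of degree $d$ on the plane vanishes on $\Gamma$ but not on $C$.

Suppose that $g=f_1g'$ and $C=\{f_1f_2=0\}$, where the greatest common factor $f_1$ has degree $e\in\{1,2\}$. Then $f_1\phi$ is a nonzero relation of degree $d-e$ on the complete intersection $f_2=g'=0$. But this complete intersection imposes independent conditions in all degrees at least $d+1-2e$, a contradiction.

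So $g$ meets $C$ properly. As $|\Gamma|\ge3d$, the scheme $\Gamma$ is the divisor of $g$, and it carries a one-dimensional space of relations. A smooth point of $C$ in $Y$ is determined, up to finitely many choices, by the rest of $\Gamma$. This is because $p\mapsto\OO_C(p)$ is injective and $\mathrm{Pic}\,C$ has finite $2$-torsion. Thus $\phi$ depends on at most $(k-1)+1\le3k-3d$ parameters, and the claim follows.

Plane cubics depend on $3n+3$ parameters, and singular ones on fewer. Hence
$$\vd(\phi)\le-(k-3)(n-2)-3d+9\le\Delta,$$
with equality only if $C$ is smooth and $k=k_0$.
\end{proof}

We can now prove Theorem \ref{mainPn}.

\begin{proof}[Proof of Theorem \ref{mainPn}]
We begin with (2). By Propositions \ref{nonlow} and \ref{cubic} and by \eqref{vdrel}, up to dimension $\Delta-1$ only the following pairs $(\phi,Y)$ contribute. The set $Y$ consists of $k_0$ points on a smooth plane cubic $C$, and $\phi$ is a nonzero element of $H^1(C,\OO_C(d)(-2Y))^*$.

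Every such $Y$ lies in $\D$, by Corollary \ref{conseq}(1) and \eqref{span}. Every such $\phi$ has $|\Gamma_\phi|\ge3d$, so it has support $Y$ and is not low. By Riemann--Roch, the space $H^1(C,\OO_C(d)(-2Y))$ has dimension $1$ if $(C,Y)\in P$, and is zero otherwise. So these pairs contribute $(\Lb-1)\Lb^{-(n+1)k_0}\mu(P)$. The dimension of $P$ is $3n+3+k_0$ for odd $d$, and one less for even $d$. In both cases $\dim P+1-(n+1)k_0=\Delta$, and (2) follows.

For (1), it remains to treat $d$ below an absolute constant, and then $O(d)=O(1)$. Let $\phi$ be a nonzero relation with support $Y\in\D$ and $\nu(Y)<\sigma$. By Corollary \ref{conseq}(3) we have $\sum\rho_i\le2$. If all $\rho_i$ equal $1$, then $\phi$ is low. Otherwise $\Gamma_\phi$ is planar of length at most $2(\nu(Y)+3)<3d$, and $\phi$ is low by Proposition \ref{reider}. So every relation in Proposition \ref{nonlow} has $\nu(Y)\ge\sigma$. Proposition \ref{key}(2) now gives (1).

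For (3), let $\tilde P\to P$ be the cover that orders the points of $Y$. By (2) and Proposition \ref{hodge}, it suffices to find a nonzero holomorphic form, of any degree, on a smooth projective model of $\tilde P$ on which $S_{k_0}$ acts by the sign.

For odd $j\ge15$ there is a nonzero cusp form $g$ of weight $j+1$ for $SL_2(\ZZ)$. The form
$$g(\tau)\,d\tau\wedge d(z_2-z_1)\wedge\dots\wedge d(z_j-z_1)$$
is holomorphic on a smooth projective model of $\M_{1,j}$ (see \cite{D,CF}), and $S_j$ acts on it by the sign.

If $d\equiv2,3\pmod4$, then $k_0$ is odd. The forgetful map $\tilde P\to\M_{1,k_0}$ is dominant; for even $d$ this uses the divisibility of $\mathrm{Pic}^0C$. If $d\equiv1\pmod4$, then $k_0$ is even. In this case we use the dominant rational map to $\M_{1,k_0+1}$ given by
$$(C,p_1,\dots,p_{k_0})\mapsto\big(\mathrm{Pic}^3C;\ \OO_C(3p_1),\dots,\OO_C(3p_{k_0}),\OO_C(1)\big).$$
Both maps are $S_{k_0}$-equivariant. Pull the form back to the dominating components, and take zero on any others. This gives the required form.
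\end{proof}

\end{document}
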